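# Sphere theorems at the cylinder threshold for the curvature operator of the second kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Li asked for the optimal constant in a two-parameter family of sphere theorems for the curvature operator of the second kind. He showed that the cylinder determines it in dimensions three and four. In higher dimensions he proved a homological version for the single parameter value $\alpha=(n+2)/2$. We prove the sharp homological theorem, with rigidity, for every $n\ge5$ and every $\alpha\ge2$. We also prove the sharp differentiable theorem for $n\ge100$ and $\alpha\ge\frac34\dim S^2_0(\mathbb R^n)$, which answers Li's question in that range.

## 1. Introduction

Manifolds are connected, and $R_{ijij}>0$ on the round sphere. The curvature operator of the second kind is given on traceless symmetric two-tensors by
$$\mathring R(h,h')=\sum R_{iklj}h_{ij}h'_{kl}.$$
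Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, where $N=(n-1)(n+2)/2$. Their mean is $\bar\lambda=\operatorname{scal}/(n(n-1))$. Put $\Sigma_\alpha=\lambda_1+\dots+\lambda_\alpha$, interpolated linearly for real $\alpha\in[1,N)$.

Li [L3, Question 1.1] asked for the largest number $\bar\theta(n,\alpha)$ such that every closed $n$-manifold with $\Sigma_\alpha/\alpha>-\bar\theta(n,\alpha)\bar\lambda$ is diffeomorphic to a spherical space form. The example $S^{n-1}\times S^1$ shows that
$$\bar\theta(n,\alpha)\le\Theta_{n,\alpha}:=\begin{cases}\dfrac1\alpha,&\alpha\le n,\\[2mm] \dfrac1\alpha+\dfrac{n(n-\alpha)}{(n-2)\alpha},&\alpha\ge n.\end{cases}$$
We study the borderline condition
$$\Sigma_\alpha/\alpha\ge-\Theta_{n,\alpha}\bar\lambda. \tag{$C_\alpha$}$$

### Previous results

* Li [L3] proved $\bar\theta(n,\alpha)=\Theta_{n,\alpha}$ for $n=3,4$. To my knowledge, no value of $\bar\theta(n,\alpha)$ was known for any $n\ge5$.
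* In higher dimensions, differentiable sphere theorems were proved under $\Sigma_2>0$ by Cao–Gursky–Tran [CGT], under $\Sigma_3>0$ by Li [L1], and under $\Sigma_{10/3}>0$ by Cheng–Wang [CW]. Li [L2] showed that $\Sigma_{9/2}>0$ implies positive Ricci curvature and positive isotropic curvature. The classification theory for the latter now covers all dimensions, by Brendle–Tsiamis [BT].
* Nienhaus–Petersen–Wink [NPW] proved a homology sphere theorem under $\Sigma_{(n+2)/2}>0$. Li [L3, Theorem 1.6] reached the threshold $\Theta_{n,\alpha}$ for $\alpha=(n+2)/2$. Li–Petersen [LP] proved a homology sphere theorem under $\frac{n+2}2$-positivity of a Ricci-shifted operator, as well as rigidity theorems for Einstein metrics.

### New results

**Theorem A.** *Let $n\ge5$ and $2\le\alpha<N$. If a closed manifold $(M^n,g)$ satisfies $(C_\alpha)$, then one of the following holds:*

1. *$b_p(M)=0$ for all $0<p<n$;*
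2. *$g$ is flat;*
3. *the universal cover is isometric to a round cylinder $S^{n-1}\times\mathbb R$.*

*If $(C_\alpha)$ is strict, then the first alternative holds.*

In particular, a closed oriented manifold on which $\mathring R$ is $\left(n+\frac{n-2}n\right)$-positive is a rational homology sphere. This replaces the constant $\frac{n+2}2$ of [NPW] by the optimal one.

**Theorem B.** *Let $n\ge100$ and $\frac34N\le\alpha<N$. If a closed manifold $(M^n,g)$ satisfies $(C_\alpha)$ strictly, then its normalized Ricci flow converges to a metric of constant positive curvature. Hence $\bar\theta(n,\alpha)=\Theta_{n,\alpha}$ in this range.*

Both theorems fail on $S^{n-1}\times S^1$, in their strict form, if $\Theta_{n,\alpha}$ is increased. I do not settle the differentiable question outside the range of Theorem B, or the homological question for $\alpha<2$.

Two algebraic examples separate these results from known criteria. In each, we change only the stated sectional components of the unit-curvature tensor $I$.

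* For large odd $n$, let half of the $R_{1j1j}$ equal $-\frac34$ and half equal $\frac54$. Then $\Sigma_n=n/8+O(\sqrt n)>0$, so $(C_n)$ holds strictly. The operator of [LP] is $\mathring R+\frac2{n+4}(E\owedge g)^\circ+\frac{2(n-1)}{n+2}\bar\lambda$, where $E$ is the traceless Ricci tensor. Here it has $\frac{n-1}2$ eigenvalues equal to $-\frac14+O(1/n)$, and it is not $\frac{n+2}2$-nonnegative.
* For $n\ge100$, let $R_{1212}=1-n/10$. By (4) below, $(C_{3N/4})$ holds strictly. Yet some isotropic curvatures are negative.

## 2. Algebraic preliminaries

Let $V=\mathbb R^n$ and write
$$R=\bar\lambda I+\tfrac1{n-2}E\owedge g+W,$$
where $\owedge$ is the Kulkarni–Nomizu product and $W=R_W$ is the Weyl part. We use $|\cdot|$ for Hilbert–Schmidt norms and $\|\cdot\|$ for operator norms. Curvature tensors are regarded as operators on $\Lambda^2V$, so $|W|^2=\frac14\sum W_{ijkl}^2$. By Schur's lemma, the second-kind operators of the three summands are mutually orthogonal.

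In an orthonormal basis put $e_{ij}=(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2$ for $i<j$. For traceless diagonal $f$,
$$\mathring R(e_{ij},e_{ij})=R_{ijij},\qquad \mathring R(f,f)=-2\sum_{i<j}R_{ijij}f_if_j,\qquad \operatorname{tr}\mathring R=\tfrac{n+2}{2n}\operatorname{scal}.\tag{1}$$
For a subspace $U\subset V$, the compression of $\mathring R$ to $S^2_0(U)$ is the second-kind operator of $R|_U$.

For a unit vector $e$, let $\phi_e=\sqrt{\frac n{n-1}}\,(e\otimes e-g/n)$. Let $\Pi_e$ be the projection onto the $n$-dimensional space $\mathbb R\phi_e\oplus(e\odot e^\perp)$, whose orthogonal complement is $S^2_0(e^\perp)$. Direct contraction gives
$$\mathring R(\phi_e,\phi_e)=\tfrac2{n-1}\operatorname{Ric}(e,e)-\bar\lambda,\qquad \operatorname{tr}(\mathring R\Pi_e)=n\bar\lambda+\tfrac{n+1}{n-1}E(e,e),\tag{2}$$
$$\mathring R(\phi_e,h)=\sqrt{\tfrac n{n-1}}\,\big\langle \tfrac1n\operatorname{Ric}-R(e,\cdot,e,\cdot),\,h\big\rangle\qquad(h\in S^2_0(e^\perp)).\tag{3}$$

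For $\alpha\le n$, condition $(C_\alpha)$ says $\Sigma_\alpha\ge-\bar\lambda$. For $\alpha\ge n$ it rearranges to
$$\frac{N\bar\lambda-\Sigma_\alpha}{N-\alpha}\le\frac n{n-2}\,\bar\lambda.\tag{4}$$
The left side is the mean of the largest $N-\alpha$ eigenvalues. Hence $(C_\alpha)$ implies $(C_{\alpha'})$ for $n\le\alpha'\le\alpha$, and likewise for the strict conditions. Moreover $\Sigma_\alpha$ is convex in $\alpha$, so $\Sigma_\alpha\le\max(\Sigma_2,\Sigma_n)$ for $\alpha\in[2,n]$. Thus, for every $\alpha\ge2$,
$$(C_\alpha)\quad\Longrightarrow\quad \Sigma_2\ge-\bar\lambda\ \text{ or }\ \Sigma_n\ge-\bar\lambda.\tag{5}$$

Since $\Theta_{n,\alpha}>-1$ and $\Sigma_\alpha/\alpha\le\bar\lambda$, condition $(C_\alpha)$ gives $\bar\lambda\ge0$, with equality only if $R=0$. It also gives $\operatorname{Ric}\ge0$, and the strict condition gives $\operatorname{Ric}>0$ [L3, Proposition 1.4].

Throughout, we put
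$$T=\frac{2N}{n-2}=n+3+\frac4{n-2},\qquad\text{so that}\qquad \Big(1-\frac nN\Big)T=n+1 .$$

## 3. Proof of Theorem A

Let $\omega$ be a unit $p$-form with $2\le p\le n/2$, and put $q=n-p$. Let $\mathcal B$ be the curvature term of the Bochner formula, evaluated on $\omega$. Define
$$\gamma_{ij}=\langle\iota_{e_i}\omega,\iota_{e_j}\omega\rangle,\qquad \Omega_\omega(S,S)=|S\omega|^2,$$
where $S\in S^2_0(V)$ acts as a derivation. Then $0\le\gamma\le1$ and $\operatorname{tr}\gamma=p$. We use the following results of [NPW, Proposition 2.1 and Lemma 3.7]:
$$\tfrac32\mathcal B=\operatorname{tr}(\mathring R\,\Omega_\omega)+\tfrac{n-2p}n\langle\operatorname{Ric},\gamma\rangle+c\bar\lambda,\qquad c=\tfrac{p^2(n-1)}n,\tag{6}$$
$$0\le\Omega_\omega\le\tfrac{pq}n,\qquad\operatorname{tr}\Omega_\omega=\tfrac{pq(n+2)}{2n}.\tag{7}$$

**Proposition 1.** *Let $n\ge5$. There is $\varepsilon(n,p)>0$ such that either inequality in (5) implies $\mathcal B\ge\varepsilon\bar\lambda$.*

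*Proof.* We write the Ricci term as a trace against $\mathring R$ and estimate it together with the first term of (6).

Let $U$ be spanned by orthonormal eigenvectors $e_1,\dots,e_p$ for the $p$ smallest Ricci eigenvalues. Then $\langle\operatorname{Ric},\gamma\rangle\ge\operatorname{tr}_U\operatorname{Ric}$.

**Case 1: $\Sigma_2\ge-\bar\lambda$.** By (2) and (6),
$$\tfrac32\mathcal B\ge\operatorname{tr}(\mathring R\Omega)+\tfrac{p(n-1)}2\bar\lambda,\qquad \Omega=\Omega_\omega+\tfrac{(n-2p)(n-1)}{2n}\sum_{i\le p}\phi_{e_i}\otimes\phi_{e_i}.$$
Since $\langle S,\phi_{e_i}\rangle^2=\frac n{n-1}S_{ii}^2$, we have $\|\Omega\|\le\frac{pq}n+\frac{n-2p}2$. Also
$$\operatorname{tr}\Omega=\tfrac{pq(n+2)}{2n}+\tfrac{p(n-2p)(n-1)}{2n}=\tfrac32pq-\tfrac{p(n-1)}2 .$$
As $p\ge2$, it follows that
$$\operatorname{tr}\Omega-2\|\Omega\|\ge\tfrac{pq(n-2)}{2n}-\tfrac{n-2p}n>0.$$
So $0\le\Omega\le\frac12\operatorname{tr}\Omega$, and Ky Fan's principle gives $\operatorname{tr}(\mathring R\Omega)\ge\frac12\Sigma_2\operatorname{tr}\Omega$. Therefore $\frac32\mathcal B\ge\frac34p(p-1)\bar\lambda$.

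**Case 2: $\Sigma_n\ge-\bar\lambda$.** For a $p$-plane $U$, let $\Gamma_U$ be the operator equal to $\frac{2p}{p+2}$ on $S^2_0(U)$, to $1$ on $U\odot U^\perp$, and to $0$ on the orthogonal complement of these spaces. By (1),
$$\operatorname{tr}(\mathring R\,\Gamma_U)=\operatorname{tr}_U\operatorname{Ric},\qquad\operatorname{tr}\Gamma_U=p(n-1).$$

If $p\ge3$, put $\Gamma=\Gamma_U$ with $U$ as chosen above. If $p=2$, write $\omega=\sum c_k\omega_k$, where the $\omega_k$ are the area forms of orthogonal planes $U_k$ and $\sum c_k^2=1$, and put $\Gamma=\sum c_k^2\Gamma_{U_k}$. In the latter case $\operatorname{tr}(\mathring R\Gamma)=\langle\operatorname{Ric},\gamma\rangle$. In both cases,
$$\tfrac32\mathcal B\ge\operatorname{tr}(\mathring R\Omega)+c\bar\lambda,\qquad\Omega=\Omega_\omega+\tfrac{n-2p}n\Gamma,\qquad w:=\operatorname{tr}\Omega=\tfrac32pq-c.$$

Let $b=\max(\|\Omega\|,w/n)$ and $\mu=\lambda_{n+1}$. By (4) with $\alpha=n$, we have $\mu\le\frac n{n-2}\bar\lambda$. Hence
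$$\operatorname{tr}(\mathring R\Omega)\ge\mu w+b\sum_{i\le n}(\lambda_i-\mu)\ge-\Big(\tfrac n{n-2}(nb-w)+b\Big)\bar\lambda .$$
This gives $\frac32\mathcal B\ge T(b_*-b)\bar\lambda$, where
$$b_*=\frac{nw+(n-2)c}{(n-1)(n+2)}=\frac{pq}n+\frac p{4(n-1)}\Big(n-2p+\frac{(n-2)(n-4)}{n+2}\Big).$$
The inequality $w/n<b_*$ is equivalent to $w<nc$. This holds because $w<\frac32pq<p^2(n-1)$. It remains to bound $\|\Omega\|$ by a constant smaller than $b_*$.

For $p\ge3$ we have $\|\Omega\|\le\frac{pq}n+\frac{2p(n-2p)}{5n}$. This is smaller than $b_*$, because
$$\tfrac{(n-2)(n-4)}{n+2}>\tfrac35(n-6)\ge\tfrac35(n-2p).$$

For $p=2$, decompose $V$ into the planes $U_k$ and, if $n$ is odd, a line $U_0$ with $c_0=0$. Write $S=S^0+S^1+S^2$, where $S^0$ is scalar on each block, $S^1$ consists of traceless diagonal blocks, and $S^2$ consists of the off-diagonal blocks.

We have $S^1\omega=0$ and $S^0\omega\in\bigoplus\Lambda^2U_k$. The part $S_{kl}\in U_k\odot U_l$ of $S^2$ sends $\omega$ into $U_k\wedge U_l$, and
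$$|S_{kl}\omega|^2\le\tfrac12(|c_k|+|c_l|)^2|S_{kl}|^2\le|S_{kl}|^2.$$
Finally, $\Gamma S^0=0$ and $0\le\Gamma\le1$. Using (7) for $S^0$, we obtain
$$\Omega(S,S)\le\tfrac{2(n-2)}n|S^0|^2+|S^2|^2+\tfrac{n-4}n\big(|S^1|^2+|S^2|^2\big)\le\tfrac{2(n-2)}n|S|^2 .$$
So $\|\Omega\|\le pq/n$, which is smaller than $b_*$ since $n\ge5$. ∎

*Proof of Theorem A.* Passing to a double cover, we may assume that $M$ is oriented. Suppose $g$ is not flat, so that $\bar\lambda>0$ somewhere.

By (5), Proposition 1 and the Bochner formula, a harmonic $p$-form with $2\le p\le n/2$ is parallel and vanishes where $\bar\lambda>0$. Hence it vanishes identically. If $b_1(M)=0$, Poincaré duality gives alternative 1. This covers the strict case, in which $\operatorname{Ric}>0$.

If $b_1(M)\neq0$, then $\operatorname{Ric}\ge0$ yields a parallel unit vector field $e$, and the universal cover splits as $M'\times\mathbb R$. The space $e\odot e^\perp$ lies in the kernel of $\mathring R$, and $\mathring R(\phi_e,\phi_e)=-\bar\lambda$. Hence $\lambda_1\le-\bar\lambda$ and $\lambda_n\le0$.

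Either inequality in (5) now forces $\lambda_1=-\bar\lambda$ and $\lambda_2=0$. So $\phi_e$ is an eigentensor, and $\mathring R\ge0$ on $S^2_0(e^\perp)$. By (3), $M'$ is Einstein. Its Einstein constant is positive, so $M'$ is compact.

A closed Einstein manifold of dimension at least four with $\mathring R\ge0$ has constant curvature [DF]. This gives alternative 3. ∎

## 4. A pinching theorem that reaches the cylinder

For a curvature tensor with $\bar\lambda>0$, put
$$\kappa=\sqrt{\frac{n-2}{2(n-1)}},\qquad x=\frac{|E|}{\sqrt{n(n-1)}\,\bar\lambda},\qquad y=\frac{2\kappa|W|}{\bar\lambda},$$
$$F=x^2+\frac{H(y)}n,\qquad H(y)=\begin{cases}y^2/2,&y\le2,\\2y-2,&y\ge2.\end{cases}$$
The cylinder has $x=1$ and $y=0$.

**Theorem C.** *If $n\ge100$ and a closed manifold satisfies $\bar\lambda>0$ and $F<1$ everywhere, then its normalized Ricci flow converges to a metric of constant positive curvature.*

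Pinching by the norms of $E$ and $W$ goes back to Huisken [H] and Margerin [M1]. As I recall, Margerin [M2] also announced an optimal version for the norm of the whole traceless curvature. We do not use these results. We need a region that both reaches the cylinder and allows $|W|/\bar\lambda$ to be of order $n$.

We use the following standard facts about $Q(R)=R^2+R^\#$; see [BW, §§1–2]. In components,
$$R^\#_{ijkl}=\sum_{p,q}(R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}).$$
If $R\omega_i=a_i\omega_i$ in an orthonormal basis of $\Lambda^2V=\mathfrak{so}(n)$, then
$$\langle R^\#\omega,\omega\rangle=\tfrac12\sum_{i,j} a_ia_j\langle[\omega_i,\omega_j],\omega\rangle^2.$$
The gradient of $\langle Q(R),R\rangle$ is $3Q(R)$. Finally,
$$\operatorname{Ric}(Q(R))_{ij}=\sum R_{ikjl}\operatorname{Ric}_{kl},\qquad Q(R)_W=Q(W)+\tfrac1{n-2}(E\wedge E)_W,\tag{8}$$
where $(E\wedge E)(u\wedge v)=Eu\wedge Ev$.

**Lemma 2.** *Every Weyl tensor satisfies $|\mathring W|^2=3|W|^2$ and $\langle Q(W),W\rangle\le2.52\,|W|^3$.*

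*Proof.* The matrix $\mathcal M_{(ik),(pq)}=W_{ipkq}$ acts on $V\otimes V$. It equals $W$ on $\Lambda^2V$ by the Bianchi identity, equals $-\mathring W$ on $S^2_0(V)$, and annihilates $g$. Also $\operatorname{tr}\mathcal M^2=4|W|^2$ and $\langle W^\#,W\rangle=\frac12\operatorname{tr}\mathcal M^3$. This gives the first claim and the known identity (compare [LP, §2])
$$\langle Q(W),W\rangle=\tfrac32\operatorname{tr}W^3-\tfrac12\operatorname{tr}\mathring W^3 .$$

Let $W$ maximize this expression among unit Weyl tensors, with value $\vartheta>0$. By (8), $Q(W)$ is a Weyl tensor, so $Q(W)=\vartheta W$.

Let $a_1$ be the largest eigenvalue of $W$, with unit eigenvector $\omega_1$. If $c_k$ are the normal-form coefficients of $\omega_1$, the nonzero eigenvalues of $\operatorname{ad}_{\omega_1}$ have moduli $|c_k\pm c_l|$ with $k\ne l$, or $|c_k|$. So $\|\operatorname{ad}_{\omega_1}\|^2\le2$. Using $a_ia_j\le\frac12(a_i^2+a_j^2)$, we get
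$$\vartheta a_1=a_1^2+\langle W^\#\omega_1,\omega_1\rangle\le a_1^2+\tfrac12\sum_{i\ne1}a_i^2\,|[\omega_1,\omega_i]|^2\le1 .$$
Thus $\operatorname{tr}W^3\le a_1\le1/\vartheta$.

For unit $A\in S^2_0(V)$ we have $|\mathring W(A,A)|=2|\langle W,A\wedge A\rangle|\le\sqrt2$. The squared eigenvalues of $\mathring W$ are therefore at most $2$, and they sum to $3$. By convexity, $|\operatorname{tr}\mathring W^3|\le2\sqrt2+1$.

Hence $\vartheta\le\frac3{2\vartheta}+\sqrt2+\frac12$, which forces $\vartheta<2.52$. ∎

**Lemma 3.** *For unit $A\in S^2_0(V)$, put*
$$\tau=-\frac{\sqrt{n(n-1)}}{n-2}\operatorname{tr}A^3,\qquad \sigma=\frac{|(A\wedge A)_W|}\kappa .$$
*Then $\sigma^2+\tau^2\le1$ and $\sigma^2\le\beta(1-\tau)$, where $\beta=1+1/\sqrt2$.*

*Proof.* We have $|A\wedge A|^2=\frac12(1-\operatorname{tr}A^4)$ and $\operatorname{Ric}(A\wedge A)=-A^2$. Subtracting the Ricci and scalar parts gives
$$\sigma^2=1-\tfrac{n(n-1)}{(n-2)^2}\big(\operatorname{tr}A^4-\tfrac1n\big).$$
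The first claim follows from $\operatorname{tr}A^4-\frac1n=|A^2-g/n|^2\ge(\operatorname{tr}A^3)^2$.

Let $u_i$ be the eigenvalues of $g/n-\sqrt{(n-1)/n}\,A$, and put $p_j=\sum u_i^j$. Then $p_1=p_2=1$, and expansion gives
$$1-\tau=\frac{n^2(1-p_3)}{(n-1)(n-2)},\qquad\sigma^2=\frac{n^2\,[\,n(1-p_4)-4(1-p_3)\,]}{(n-1)(n-2)^2}.$$
Since $\frac{n\beta-4}{n-2}\le\beta$, it suffices to show, with $r=1/\sqrt2$, that
$$\beta(1-p_3)-(1-p_4)=\sum u_i^2(1-u_i)(r-u_i)\ge0 .$$
This is clear if all $u_i\le r$. Otherwise, say $a=u_1>r$. All other $u_i$ are at most $b=\sqrt{1-a^2}<r$, so the sum is at least
$$b^2(1-b)(r-b)-a^2(1-a)(a-r)=(1-a)(1-b)\big[(1+a)(r-b)-(1+b)(a-r)\big].$$
This is nonnegative because $a\ge b$ and $a+b\le2r$. ∎

*Proof of Theorem C.* The function $F$ is scale invariant. On the slice $\bar\lambda=1$ it is $C^1$, convex and proper. Hence
$$K(s)=\{0\}\cup\{\bar\lambda>0,\ F\le1-s\},\qquad 0\le s<1,$$
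is a continuous family of closed convex $O(n)$-invariant cones with nonempty interior. Their nonzero elements have positive scalar curvature, and they converge to $\mathbb R_{\ge0}I$ as $s\to1$.

For such a family, [BW, Theorem 5.1] gives convergence of the normalized flow whenever the initial curvature lies in the interior of $K(0)$, provided that $Q$ points strictly into $K(s)$ at every nonzero boundary point for $0<s<1$. So it suffices to prove that $\dot F<0$ along $\dot R=Q(R)$ whenever $0<F<1$.

Normalize $\bar\lambda=1$ at the given instant. Write $E=|E|A$ with $A$ a unit tensor, and let $\sigma,\tau$ be as in Lemma 3. By (8),
$$\dot{\bar\lambda}=n-1+x^2,\qquad \dot E=(n-2)E-\tfrac2{n-2}(E^2)_0-\mathring W(E),$$
where the subscript $0$ denotes the traceless part.

We have $|\mathring W(A,A)|\le\sigma y$. Since $2\kappa\ge1.4$, we also have $2.52/(2\kappa)\le1.8$. Hence (8) and Lemma 2 give
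$$\tfrac12\tfrac d{dt}x^2\le x^2(-1-x^2+2\tau x+\sigma y),$$
$$\tfrac12\tfrac d{dt}y^2\le y\big(1.8y^2+n\sigma x^2-(n-1+x^2)y\big).$$
With $\eta=H'(y)/2=\min(y/2,1)$, it follows that
$$\tfrac12\dot F\le-x^2-x^4+2\tau x^3+\sigma x^2(y+\eta)-\frac{\eta y}n\,(n-1+x^2-1.8y).\tag{9}$$

**Case $y\le2$.** By Lemma 3,
$$-2(1-\tau)x^3+\tfrac32\sigma x^2y\le-\tfrac2\beta\sigma^2x^3+\tfrac32\sigma x^2y\le\tfrac{9\beta}{32}xy^2 .$$
As $9\beta/16<0.961$, inequality (9) yields
$$\tfrac12\dot F\le-x^2(1-x)^2-\frac{y^2}{2n}\big(n-1+x^2-0.961\,nx-1.8y\big).$$
The last bracket decreases in $x\in[0,1]$, so it is at least $0.039n-3.6>0$. Since $0<F<1$, we conclude that $\dot F<0$.

**Case $y\ge2$.** Since $\sigma^2+\tau^2\le1$,
$$2\tau x+\sigma(y+1)\le\sqrt{4x^2+(y+1)^2}\le y+1+\tfrac23x^2.$$
Therefore
$$\tfrac12\dot F\le-\tfrac13x^4-\frac yn\,G,\qquad G=(n-1)(1-x^2)-1.8y .$$
If $G>0$ we are done, so suppose $G\le0$. From $F<1$ we get
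$$G\ge0.99(2y-2)-1.8y=0.18(y-11).$$
So $y\le11$ and $1-x^2\le1.8y/99\le0.2$. Thus
$$\tfrac12\dot F\le-\tfrac{0.64}3+\tfrac{0.18}{100}\,y(11-y)<-0.21+0.06<0 .\qquad ∎$$

## 5. Proof of Theorem B

By the monotonicity noted after (4), we may take $\alpha=\frac34N$. By Theorem C, it suffices to show that the strict condition $(C_\alpha)$ implies $F<1$.

Normalize $\bar\lambda=1$. Put $\mu=\lambda_{\lceil\alpha\rceil}$ and $X=\mu I-R$. Let $\mathring X=P_+-P_-$ be the decomposition into positive and negative parts, and put
$$t=\operatorname{tr}P_+,\qquad \nu=\operatorname{tr}P_-.$$
The strict form of (4) reads $\mu+4\nu/N<\frac n{n-2}$. Since $t-\nu=N(\mu-1)$, this says $t+3\nu<T$.

Up to sign, $X$ and $R$ have the same traceless Ricci and Weyl parts. If these vanish, then $F=0$. Otherwise, scaling $X$ up until $t+3\nu=T$ strictly increases $nx^2+H(y)$. So Theorem B follows from the next statement.

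**Proposition 4.** *Let $n\ge100$, and let $X$ be a curvature tensor with $t+3\nu=T$. Let $E$ and $W$ be its traceless Ricci and Weyl tensors, and put $x=|E|/\sqrt{n(n-1)}$ and $y=2\kappa|W|$. Then $nx^2+H(y)\le n$.*

*Proof.* The mean eigenvalue of $\mathring X$ is $\ell=(T-4\nu)/N\le\frac2{n-2}$. Put $\Lambda=\frac{2(n-1)}{n-2}$. Then $2\le\Lambda\le2.021$ and $T\le n+3.05$.

**Step 1: operator bounds.** By (1), in any orthonormal basis the trace of $\mathring X$ on the traceless diagonal matrices is
$$N\ell-\tbinom n2\ell=(n-1)\ell\le\Lambda.$$
The trace of $P_+$ on that space is therefore at most $\Lambda+\nu$. Choosing a basis that diagonalizes a top eigentensor of $P_+$, we obtain
$$\|P_+\|\le\Lambda+\nu,\qquad\|P_-\|\le\nu.\tag{10}$$

Let $e=e_1$ be a unit eigenvector for the largest eigenvalue of $E$. Write this eigenvalue as $(n-1)(1-\rho)$, so that $\rho\le1$. Put
$$d=(n+1)\rho,\quad\Pi'=1-\Pi_e,\quad t_2=\operatorname{tr}(P_+\Pi'),\quad\nu_2=\operatorname{tr}(P_-\Pi'),\quad\nu_1=\nu-\nu_2 .$$
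By (2), $\operatorname{tr}(\mathring X\Pi')=d-4(1-n/N)\nu$. Since $n/N\le0.02$,
$$0\le t_2\le d-3.92\,\nu+\nu_2.\tag{11}$$
In particular $d\ge0$, $\nu\le0.343\,d$, and $0\le\rho\le0.01\,d$.

Let $v=\Pi'\mathring X\phi_e\in S^2_0(e^\perp)$, and choose a basis of $e^\perp$ that diagonalizes $v$. By (2),
$$\mathring X(\phi_e,\phi_e)=\ell+2(1-\rho)\le\Lambda.$$
So the trace of $\mathring X$ on the traceless diagonal matrices of $e^\perp$ is $(n-2)\ell-2(1-\rho)\le2\rho$.

For $P=P_++P_-=\mathring X+2P_-$, it follows that $P(\phi_e,\phi_e)\le\Lambda+2\nu_1$ and $P(v,v)\le(2\rho+2\nu_2)|v|^2$. By Cauchy–Schwarz, $|v|^4=\mathring X(\phi_e,v)^2\le P(\phi_e,\phi_e)P(v,v)$. Thus
$$|v|^2\le2(\Lambda+2\nu_1)(\rho+\nu_2).\tag{12}$$

**Step 2: the Weyl tensor.** Let $X'=X|_{e^\perp}$, with traceless Ricci tensor $E'$ and Weyl tensor $W'$. Let $J$ and $E_\perp$ be the traceless parts of $X(e,\cdot,e,\cdot)$ and $E$ as forms on $e^\perp$. Then $E_\perp=E'+J$, and (3) gives
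$$J=\tfrac1{n-1}E'-\sqrt{\tfrac n{n-1}}\,v,\qquad E_\perp=\tfrac n{n-1}E'-\sqrt{\tfrac n{n-1}}\,v.\tag{13}$$
Put $B=E'/(n-3)$, and $C_{jkl}=X_{1jkl}$ for $j,k,l\ge2$.

Subtract from $X$ a tensor $h\owedge g$, with $h$ block diagonal, so that the difference restricts to $W'$ on $e^\perp$ and has zero Ricci curvature in the direction $e$. This does not change $W$, and therefore
$$|W|^2\le|W'|^2+|C|^2+|J-B|^2 .$$
By (13), $J-B=-\sqrt{\frac n{n-1}}\,v-\frac2{n-1}B$. Cauchy–Schwarz gives $|J-B|^2\le\frac{n-1}{n-2}(|v|^2+4|B|^2)$. Hence
$$\tfrac12y^2\le|W'|^2+4|B|^2+|C|^2+|v|^2.\tag{14}$$

We compare this with $|\Pi'\mathring X|^2$. Since $e$ is a Ricci eigenvector, $C$ is trace-free, and $\Pi'\mathring Xe_{1j}$ has entries $(C_{klj}+C_{lkj})/\sqrt2$. By the Bianchi identity, the squares of these entries, summed over $j,k,l$, give $\frac32|C|^2$. Thus
$$|\Pi'\mathring X|^2=|\mathring X'|^2+\tfrac32|C|^2+|v|^2 .$$
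If $b_i$ are the eigenvalues of $B$, then orthogonality of the curvature components, Lemma 2 and (1) give
$$|\mathring X'|^2\ge3|W'|^2+\sum_{i<j}(b_i+b_j)^2=3|W'|^2+(n-3)|B|^2.$$
With (14), this yields $\frac34y^2\le|\Pi'\mathring X|^2+\frac12|v|^2$.

By (10),
$$|\Pi'\mathring X|^2=\operatorname{tr}\big((P_+^2+P_-^2)\Pi'\big)\le(\Lambda+\nu)t_2+\nu\nu_2.$$
Now use (11) and (12), together with $\rho\le\Lambda$ and $\nu_2(\nu+\nu_1)\le\nu^2$:
$$\begin{aligned}\tfrac34y^2&\le(\Lambda+\nu)(d-3.92\nu)+\Lambda\rho+2\Lambda\nu_2+2\rho\nu_1+2\nu_2(\nu+\nu_1)\\&\le(\Lambda+\nu)(1.01d-1.92\nu).\end{aligned}$$

If $d\le3$, the right side is at most $1.01\Lambda d$, so $H(y)\le y^2/2\le1.37d$. For every $d$, the AM–GM inequality gives $y\le(1.01d+1.92\Lambda)/2.4$, and this bound exceeds $2$ when $d\ge3$. Since $H$ is increasing, we conclude that
$$H(y)\le0.85d+1.25\quad\text{if }d\ge3,\qquad H(y)\le1.37d\quad\text{always}.\tag{15}$$

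**Step 3: a global Ricci bound.** For traceless diagonal $f$, (1) gives
$$\langle E,f\rangle=\sum_{i<j}\big[1-(1-f_i)(1-f_j)\big]X_{ijij}-\tfrac12\mathring X(f,f)=\operatorname{tr}(\mathring X\,\Omega_f).\tag{16}$$
Here $\Omega_f$ multiplies $e_{ij}$ by the bracket, and equals $-\frac12f\otimes f$ on the traceless diagonal matrices. If $\|f\|\le1$ and $|f|^2\le6$, then $-3\le\Omega_f\le1$, so $\langle E,f\rangle\le t+3\nu=T$.

For any unit vector $u$, (2) and $N\ge4n$ give
$$-\tfrac{n+1}{n-1}E(u,u)=\operatorname{tr}\big(\mathring X(\tfrac nN-\Pi_u)\big)\le\tfrac nNt+(1-\tfrac nN)\nu\le\tfrac13(1-\tfrac nN)T=\tfrac{n+1}3 .$$
Thus $\|E\|\le m:=(n-1)\max(1-\rho,\frac13)$.

If $|E|^2\le6m^2$, take $f=E/m$ to get $|E|^2\le mT$. Otherwise take $f=\sqrt6\,E/|E|$ to get $|E|^2\le T^2/6\le mT$. In both cases,
$$nx^2\le T\max(1-\rho,\tfrac13).\tag{17}$$

**Step 4: a Ricci bound that is sharp at the cylinder.** If $|f|=1$, then $0\le(1-f_i)(1-f_j)\le(1+1/\sqrt2)^2<3$, so $-2\le\Omega_f\le1$. Applying (16) to $X'$ and using (11), we get
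$$|E'|\le t_2+2\nu_2\le d-0.92\nu.$$
By (12),
$$|v|^2\le2\Lambda(\rho+\nu)+\nu^2\le1.44d+\nu^2.$$
So (13) gives
$$|E_\perp|\le\tfrac{100}{99}\big(d+0.08\nu+1.2\sqrt d\big)\le1.04d+1.22\sqrt d .$$
Using $(a+b)^2\le\frac54a^2+5b^2$, we get $|E_\perp|^2\le1.36d^2+7.5d$. Since $nx^2=n(1-\rho)^2+|E_\perp|^2/(n-1)$,
$$n-nx^2\ge0.99\,d(2-\rho)-1.39\,\rho d-0.08\,d\ge(1.9-2.4\rho)\,d.\tag{18}$$

**Step 5: conclusion.** There are four ranges of $\rho$.

* If $\rho\le\frac15$, then (18) and (15) give $n-nx^2\ge1.42d\ge H(y)$.
* If $\frac15\le\rho\le\frac13$, then $d\ge20$. The same inequalities give $n-nx^2\ge1.1d\ge H(y)$.
* If $\frac13\le\rho\le\frac23$, then $d\ge33$. By (17), $nx^2\le n+3.05-d$. Hence $nx^2+H(y)\le n+4.3-0.15d<n$.
* If $\rho\ge\frac23$, then $nx^2\le T/3$ by (17). By Lemma 2 and (10),
$$\tfrac32y^2\le|\mathring X|^2\le(\Lambda+\nu)t+\nu^2\le(\Lambda+\nu)(T-2\nu)\le\tfrac18(T+2\Lambda)^2 .$$
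So $H(y)\le2y\le(T+2\Lambda)/\sqrt3$, and $nx^2+H(y)\le0.912n+5.2<n$.

This proves Proposition 4, and hence Theorem B. ∎
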